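\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\sn}{{\mathbb S^{n-1}}}
\newcommand{\delbar}{\overline{\nabla}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\begin{document}

\title[Convergence of the chord Gauss curvature flow]
{Convergence of the chord Gauss curvature flow and the
$L_p$ chord Minkowski problem for $q>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $q>1$ we find the optimal threshold $p_*(n,q)$ above which the chord
Gauss curvature flow converges from every origin-symmetric initial body. The
whole flow converges, not only a subsequence. Below the threshold, and outside
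an explicit set of at most $n-1$ exponents, the flow converges from a suitable
ellipsoid. Hence the $L_p$ chord Minkowski problem with a smooth positive even
density has a smooth solution for every real $p$ outside this set, up to a
constant factor when $p=n+q-1$. For $p<1-n$ no symmetry is needed.
\end{abstract}
\maketitle

\section{Introduction}\label{Sec1}

A Minkowski problem asks which measures on the sphere arise from convex bodies
through a given geometric construction. The model is the surface area measure
of the Brunn--Minkowski theory \cite{Sch}. Lutwak's $L_p$ theory \cite{Lut}
places it in a family of problems with critical exponent $p=-n$; see
Chou--Wang \cite{CW} for $p>-n$ and Guang--Li--Wang \cite{GLW} for $p<-n$. The
corresponding measures of the dual theory were found by
Huang--Lutwak--Yang--Zhang \cite{HLYZ}.

Lutwak--Xi--Yang--Zhang \cite{LXYZ} obtained a further family from integral
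geometry. For a convex body $\Omega\subset\R^n$, the chord integral
$I_q(\Omega)$ is the integral, over all lines, of the $q$-th power of the
length of the chord cut out by $\Omega$. Its $L_p$ variation is the measure
\[
F_{p,q}(\Omega,E)=\frac{2q}{\omega_n}\int_{\nu^{-1}(E)}
(z\cdot\nu(z))^{1-p}\,\widetilde V_{q-1}(\Omega,z)\,d\mathcal H^{n-1}(z),
\qquad E\subset\sn .
\]
Here $\nu$ is the Gauss map, $\omega_n$ is the volume of the unit ball $\B$,
and, for $q>1$,
\[
\widetilde V_{q-1}(\Omega,z)=\frac{q-1}{n}\int_\Omega|y-z|^{q-1-n}\,dy .
\]

{\bf The $L_p$ Chord Minkowski Problem.} Which finite Borel measures on $\sn$
are of the form $F_{p,q}(\Omega,\cdot)$?

For a measure with density $\frac{2q}{\omega_n}f$, the support function $h$ of
$\Omega$ has to satisfy
\begin{equation}\label{MA}
h^{1-p}\,\widetilde V_{q-1}(\Omega,\delbar h)\det(\nabla^2h+hI)=f
\quad\text{on }\sn .
\end{equation}
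Weak solutions were constructed in \cite{LXYZ,XYZZ,GXZ} for various $p\ge0$,
and by Li \cite{Li} for $-n<p<0$, $1\le q<n+1$. Hu--Huang--Lu \cite{HHL}
proved boundary estimates for the Riesz potential and deduced that even weak
solutions are smooth when $p=0$, $1\le q\le n+1$. They also introduced a
nonlocal Gauss curvature flow, and proved its subconvergence for $p=0$, $q>3$.
The work closest to ours is that of Hu--Huang--Lu--Wang \cite{HHLW}. For even
data, they proved that the flow converges along a subsequence if
\begin{equation}\label{old}
p>0,\ q>3,\qquad\text{or}\qquad -n<p<0,\ 3<q<n+1 .
\end{equation}
Related flows are studied in \cite{ZZ,CT}. Chen--Li--Li \cite{CLL} combined
such a flow with the topological method of \cite{GLW} and solved \eqref{MA},
without symmetry, for $p<-n-q+1$, $3<q<n+1$.

We consider bodies $\Omega_t$ whose support functions evolve by
\begin{equation}\label{flow}
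\partial_th=h-\lambda(t)\,
\frac{fh^p}{\widetilde V_{q-1}(\Omega_t,\delbar h)\det(\nabla^2h+hI)}
+\xi(t)\cdot x ,
\end{equation}
where $\lambda(t)>0$ and $\xi(t)\in\R^n$ are determined by
\begin{equation}\label{norm}
\lambda=\frac{\omega_n(n+q-1)I_q(\Omega_t)}{2q\int_\sn fh^p\,dx},
\qquad \int_\sn fh^{p-2}\,\partial_th\;x\,dx=0 .
\end{equation}
We work in either of two settings.
\begin{itemize}
\item[(E)] $p\in\R$, $f$ is even, and the bodies are origin-symmetric.
\item[(N)] $p<1-n$, $f$ need not be even, and the bodies contain the origin in
their interior and satisfy $\int_\sn fh^{p-1}x\,dx=0$.
\end{itemize}
Such a body is called \emph{admissible} if its boundary is smooth with positive
Gauss curvature. In (E) we have $\xi=0$, and \eqref{flow} is exactly the flow of
\cite{HHLW}. In (N) the integral condition, which goes back to \cite{CW}, only
fixes a translation. We say that the flow \emph{converges} if, as $t\to\infty$,
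$h(\cdot,t)$ tends in $C^\infty$ to the support function of an admissible body
that solves \eqref{MA} with $\lambda_\infty f$ in place of $f$, for a constant
$\lambda_\infty>0$.

Define
\begin{equation}\label{pk}
p_k=-\frac{(n-k)(n+q-1)}{n-k+(q-1-k)_+},\qquad
\Sigma=\{p_1,\dots,p_{n-1}\},\qquad p_*=\max\Sigma .
\end{equation}
Then $\Sigma\subset[-n-q+1,-1)$, and
\[
p_*=\begin{cases}
-(n+q-1), & 1<q\le2,\\[2pt]
-\dfrac{(n-1)(n+q-1)}{n+q-3}, & 2\le q\le n+1,\\[8pt]
-\dfrac{n+q-1}{q-n+1}, & q\ge n+1 .
\end{cases}
\]

\begin{theo}\label{main}
Let $n\ge2$ and $q>1$, let $f$ be smooth and positive on $\sn$, and assume
{\rm(E)} or {\rm(N)}. For every admissible $\Omega_0$, the flow \eqref{flow}
has a unique smooth solution, which exists and is admissible for all $t\ge0$.
\begin{itemize}
\item[(i)] If $p>p_*$, the flow converges for every admissible $\Omega_0$.
\item[(ii)] If $p<p_*$ and $p\notin\Sigma$, then either the flow converges or
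$\diam\Omega_t\to\infty$. Each alternative occurs for some initial ellipsoid.
\end{itemize}
\end{theo}

\begin{coro}\label{cor}
Let $q>1$ and $p\in\R\setminus\Sigma$, and let $f$ be smooth and positive. If
$f$ is even, then \eqref{MA} has a smooth, positive, even, uniformly convex
solution, where for $p=n+q-1$ one first multiplies $f$ by a suitable constant.
If $p<1-n$, a smooth, positive, uniformly convex solution exists whether or not
$f$ is even.
\end{coro}

Since $p_*<-n$ for $1<q<n+1$, part (i) contains the range \eqref{old}. It
lowers $q>3$ to $q>1$, enlarges the range of $p$, and gives convergence of the
whole flow. By (ii), $p_*$ cannot be lowered for any $f$. To our knowledge, even
the existence of weak solutions in Corollary \ref{cor} is new in the following
ranges, with $\Sigma$ removed:
\begin{itemize}
\item $1<q<n+1$ and $-n-q+1\le p\le-n$, the gap between \cite{Li} and
\cite{CLL};
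\item $1<q\le3$, $q\neq n+1$ and $p<-n-q+1$;
\item $q>n+1$ and $p<0$.
\end{itemize}
The exceptional set cannot always be omitted. For $q=n+1$ it is $\{-n\}$, and
\eqref{MA} is then the centro-affine Minkowski problem, which has no solution
for $f=2+x_1^2$ by the obstruction in \cite{CW}. We do not decide solvability
at $p\in\Sigma$ for other $q$, and we do not treat $q\le1$.

There are two main new ingredients. The curvature estimates of
\cite{HHL,HHLW,CLL} use second derivatives of the Riesz kernel, whose
integrability accounts for the condition $q>3$. Lemma \ref{key} replaces this by
a one-sided estimate that holds at the maximum point of the test function for
all $q>1$. Lemma \ref{asym} computes the derivative of the energy under a linear
stretching of a thin body, and the numbers $p_k$ are the exponents at which its
limit vanishes. The search for a good initial ellipsoid by a topological
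argument follows the idea of \cite{GLW,CLL}. The difference is that for
$-n-q+1\le p<p_*$ only some types of degeneration lower the energy.

Section \ref{Sec2} contains preliminaries, and Section \ref{Sec3} treats the
functional attached to the flow. The $C^0$, $C^1$ estimates are in Section
\ref{Sec4} and the $C^2$ estimate is in Section \ref{Sec5}. Theorem \ref{main}
is proved in Section \ref{Sec6}.

\section{Preliminaries}\label{Sec2}

Throughout, $s=q-1>0$ and $\Gamma(w)=\frac sn|w|^{s-n}$. Integrals in $dx$ are
over $\sn$. The positive constants $c,C$ may change from line to line.

{\bf Support functions.} In a local orthonormal frame $e_i$ on $\sn$, put
$b_{ij}=h_{ij}+h\delta_{ij}$, with inverse $b^{ij}$. The boundary point with
normal $x$ is $X=\delbar h=\nabla h+hx$. The tensor $b_{ijk}=\nabla_kb_{ij}$ is
symmetric, and
\begin{equation}\label{basic}
\begin{gathered}
X_i=\sum_jb_{ij}e_j,\qquad X_{ij}=\sum_kb_{ijk}e_k-b_{ij}x,\\
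\nabla_{11}b_{ii}=\nabla_{ii}b_{11}-b_{11}+b_{ii}.
\end{gathered}
\end{equation}

{\bf Chord integrals.} Write
$V(x)=V[h](x)=\int_\Omega\Gamma(y-X(x))\,dy$. By \cite{LXYZ},
\begin{equation}\label{Iq}
I_q=\frac q{\omega_n}\int_\Omega\int_\Omega\Gamma(y-z)\,dy\,dz,\qquad
\eta:=\int hV\det b\,dx=\frac{\omega_n(n+s)}{2q}I_q,
\end{equation}
and the derivative of $\eta$ in the direction $\phi$ is
$(n+s)\int\phi V\det b\,dx$. In particular $\int xV\det b\,dx=0$, by translation
invariance.

{\bf The nonlocal term.} For an integer $m\ge0$ and $0\le\alpha<1$, let
$\mathcal U^{m,\alpha}$ be the set of $h\in C^{m+2,\alpha}(\sn)$ with $h>0$ and
$b>0$. Sharper boundary estimates for the potential itself are in \cite{HHL};
we also need its dependence on $h$.

\begin{lem}\label{nonlocal}
The map $V:\mathcal U^{m,\alpha}\to C^{m,\alpha}(\sn)$ is real analytic, with
derivative
\begin{equation}\label{dV}
V'\phi(x)=\int_\sn\Gamma(X(y)-X(x))
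\bigl(\phi(y)-\delbar\phi(x)\cdot y\bigr)\det b(y)\,dy .
\end{equation}
Moreover $\|V'\phi\|_{C^{m,\alpha}}\le C\|\phi\|_{C^{m+1,\alpha}}$ and
$\|V\|_{C^{m+1,\alpha}}\le C$, where $C$ depends on $h$ only through
$\|h\|_{C^{m+2,\alpha}}$ and a positive lower bound for $b$.
\end{lem}

\begin{proof}
Denote the right side of \eqref{dV} by $\mathcal T[h]\phi$. Since
$\operatorname{div}(\Gamma(w)w)=s\Gamma(w)$, we have $sV=\mathcal T[h]h$. Fix
$e\in\sn$. For $\zeta\in\sn\setminus\{e\}$ and $O\in SO(n)$ put
$\delta_\zeta Y(O)=(Y(O\zeta)-Y(Oe))/|\zeta-e|$. Integration along an arc from
$e$ to $\zeta$ shows that
$\delta_\zeta:C^{m+1,\alpha}(\sn)\to C^{m,\alpha}(SO(n))$ is bounded uniformly
in $\zeta$. Substituting $y=O\zeta$ gives
\[
\mathcal T[h]\phi(Oe)=\int_\sn|\zeta-e|^{s-n+1}\,
\Gamma(\delta_\zeta X)\,(\delta_\zeta\delbar\phi\cdot O\zeta)
\det b(O\zeta)\,d\zeta .
\]
The weight $|\zeta-e|^{s-n+1}$ is integrable because $s>0$. If $b\ge cI$, then
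$h-c$ is a support function, so $(X(y)-X(x))\cdot(y-x)\ge c|y-x|^2$ and
$|\delta_\zeta X|\ge c$. Hence the rest of the integrand is analytic in $h$,
with values in the bounded operators from $C^{m+1,\alpha}(\sn)$ to the Banach
algebra $C^{m,\alpha}(SO(n))$, and its power series has bounds independent of
$\zeta$. Integrating term by term, we see that $\mathcal T$ and $V$ are analytic
and that $\mathcal T[h]$ obeys the stated bound.

Along $h+\tau\phi$, the boundary of $\Omega-X(x)$ has normal velocity
$\phi(y)-\delbar\phi(x)\cdot y$ at the point with normal $y$. This proves
\eqref{dV} when $\Gamma$ is cut off near $0$. The cutoff is removed by dominated
convergence, as the integrand is $O(|x-y|^{s-n+1})$ uniformly for small $\tau$.
Finally, $V$ commutes with rotations, so $Z(V[h])=V'(Zh)$ for every
infinitesimal rotation $Z$. This gives the last estimate.
\end{proof}

The linearization of $\log(V\det b)$ is
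$L\phi=\sum b^{ij}(\phi_{ij}+\phi\delta_{ij})+V'\phi/V$. By \eqref{dV},
\begin{equation}\label{L1}
Lh=n+s-1,\qquad L(\xi\cdot x)=0,\qquad L1\ge\sum b^{ii},
\end{equation}
and $L$ has the comparison property
\begin{equation}\label{L2}
\phi\le\psi\ \text{ on }\sn,\quad\phi(x_0)=\psi(x_0)
\quad\Longrightarrow\quad L\phi(x_0)\le L\psi(x_0).
\end{equation}

{\bf Results from the literature.} We use the following four theorems.

(A) (Caffarelli \cite{Ca90,Ca91}.) If $h$ and $\det b$ of a smooth convex body
take values in $[1/C_0,C_0]$, then $|\nu(y)-\nu(z)|\le C|y-z|^\beta$ on its
boundary, with $C,\beta>0$ depending only on $n,C_0$. This is the interior
$C^{1,\beta}$ estimate for the local graphs. The uniform modulus of strict
convexity that it requires follows by compactness from the localization theorem,
since every face of a limit body has an extreme point.

(B) (\cite[Sections 8.1, 8.2]{Lun}.) Let $D\subset Y$ be Banach spaces. Let
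$\mathcal F$ be a smooth map from an open subset of $D$ to $Y$ whose derivative
at each point is sectorial in $Y$, with graph norm equivalent to that of $D$. If
$\mathcal F(u_0)$ lies in the closure of $D$ in $Y$, then $u'=\mathcal F(u)$,
$u(0)=u_0$ has a maximal solution, continuous with values in $D$. It depends
continuously on $u_0$ and is unique in a class containing all smooth solutions.

(C) (\cite{Wa,TW}.) Solutions of $u_t=\mathcal G(D^2u,x,t)$, with $\mathcal G$
uniformly elliptic and concave in $D^2u$ and H\"older continuous in $(x,t)$,
satisfy interior $C^{2+\alpha,1+\alpha/2}$ estimates for some $\alpha>0$.

(D) (The \L ojasiewicz--Simon inequality \cite{Si}, in the form of
\cite[Theorem 2]{FM}.) Let $0<\alpha<1$. Let $J$ be analytic on an open subset
of $C^{2,\alpha}(\sn)$, and suppose that its $L^2$ gradient $\M$ is an analytic
map into $C^\alpha(\sn)$. If $\M(h_\infty)=0$ and $\M'(h_\infty)$ is Fredholm of
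index zero, then
$|J(h)-J(h_\infty)|^\theta\le C\|\M(h)\|_{C^\alpha}$ near $h_\infty$, for some
$\theta\in[\frac12,1)$.

\section{The flow and its functional}\label{Sec3}

With $F=fh^p/(V\det b)$ and $\lambda=\eta/\int fh^pdx$, the flow reads
\begin{equation}\label{flow2}
\begin{gathered}
h_t=h-\lambda F+\xi\cdot x,\\
\Bigl(\int fh^{p-2}x\otimes x\,dx\Bigr)\xi=-\int fh^{p-2}(h-\lambda F)x\,dx .
\end{gathered}
\end{equation}
As in \cite{HHLW}, we use the scale-invariant functional
\[
J(\Omega)=\frac1p\log\frac{\int fh^pdx}{\int f\,dx}-\frac1{n+s}\log I_q(\Omega).
\]
For $p=0$ the first term is $\int f\log h\,dx/\int f\,dx$. The $L^2$ gradient of
$J$ is
\begin{equation}\label{grad}
\M(h)=\frac{fh^{p-1}}{\int fh^pdx}-\frac{V\det b}{\eta}
=-\frac{V\det b}{\eta h}(h-\lambda F).
\end{equation}

Suppose $p<1-n$. The function $z\mapsto\int f(h-z\cdot x)^pdx$ is strictly
convex in the interior of $\Omega$. It tends to $+\infty$ at the boundary, since
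$h(x)-z\cdot x\le C|x-x_0|$ if $z$ is a boundary point with normal $x_0$. So it
has a unique minimum point, which depends continuously on $\Omega$. The integral
condition in (N) says that this point is the origin.

\begin{lem}\label{short}
For admissible $\Omega_0$, the flow has a unique smooth solution on a maximal
interval $[0,T)$. It is admissible and depends continuously on $\Omega_0$.
\end{lem}

\begin{proof}
Let $0<\alpha<1$. By Lemma \ref{nonlocal}, $h-\lambda F+\xi\cdot x$ defines an
analytic map $\mathcal U^{m,\alpha}\to C^{m,\alpha}$. Its derivative is
$\lambda F\sum b^{ij}\nabla_{ij}$ plus an operator bounded from $C^{m+2}$ to
$C^{m,\alpha}$. By Schauder theory and interpolation it is sectorial with domain
$C^{m+2,\alpha}$, so (B) applies. The solution is smooth for $t>0$ by the
Schauder iteration in Step 1 of Section \ref{Sec6}, and up to $t=0$ because $m$
is arbitrary. In (E), evenness is preserved by uniqueness. In (N),
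$\int fh^{p-1}x\,dx$ is constant by \eqref{norm}.
\end{proof}

\begin{lem}\label{mono}
Along the flow, $I_q(\Omega_t)$ is constant, $e^{-t}\diam\Omega_t$ is
nonincreasing, and
\begin{equation}\label{dJ}
\frac{dJ}{dt}=-\int\frac{V\det b}{\eta h}(h-\lambda F)^2dx .
\end{equation}
\end{lem}

\begin{proof}
First, $\int h_tV\det b\,dx=\eta-\lambda\int fh^pdx=0$. Next, the width
$w=h(x)+h(-x)$ satisfies $w_t\le w$, and its maximum is the diameter. Finally,
$\int x\M\,dx=0$ for admissible bodies, so \eqref{dJ} follows from \eqref{grad}.
\end{proof}

\section{$C^0$, $C^1$ estimates}\label{Sec4}

Let the John ellipsoid of $\Omega$ be a translate of $\Lambda\B$, where
$\Lambda$ is symmetric with eigenvalues $0<a_1\le\dots\le a_n$. Choose a
corresponding orthonormal basis of eigenvectors, and let $P_k$ be the orthogonal
projection onto the span of the first $k$. Put
\[
\ell_k=\log\frac{a_{k+1}}{a_k}\quad(1\le k\le n-1),\qquad
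\ell=\sum_k\ell_k=\log\frac{a_n}{a_1},\qquad K=\Lambda^{-1}\Omega .
\]
For $p=-r<0$ let $\Phi_f(y)=f(y/|y|)|y|^{r-n}$. Polar coordinates and
$h(y)=h_K(\Lambda y)$ give
\begin{equation}\label{change}
\begin{split}
\int fh^{-r}dx&=\frac{r(r+1)}{\det\Lambda}
\int_{\R^n}(1-h_K(w))_+\,\Phi_f(\Lambda^{-1}w)\,dw\\
&=\frac1{\det\Lambda}\int h_K(x)^{-r}\,\Phi_f(\Lambda^{-1}x)\,dx .
\end{split}
\end{equation}

\begin{lem}\label{position}
There is $R=R(n,p,f)$ such that $R^{-1}\B\subset K\subset R\B$ for every
admissible $\Omega$.
\end{lem}

\begin{proof}
In (E) this is John's theorem. In (N), John's theorem gives $K\subset2n\B$, and
it remains to bound $\delta=\min h_K\le1$ from below. Let
$\mu(x)=(a_1|\Lambda^{-1}x|)^{r-n}$. In the eigenbasis, $\mu$ lies between $1$
and $|x_1|^{r-n}$. Since $r>n-1$, we have $\int\mu\,dx\le C$. The origin
minimizes $\int f(h-z\cdot x)^{-r}dx$. Comparing it with the centre of the John
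ellipsoid in \eqref{change}, we get
\[
\int h_K^{-r}\mu\,dx\le C\int\mu\,dx\le C .
\]
On the cap of radius $\delta$ about a minimum point of $h_K$ we have
$h_K\le(2n+1)\delta$, and the integral of $\mu$ over this cap is at least
$c\delta^{n-1+(r-n)_+}$. Therefore $\delta^{-\min\{1,\,r-n+1\}}\le C$.
\end{proof}

The next lemma will be applied to both terms of $J$. In it $\Lambda$ is any
positive definite symmetric matrix.

\begin{lem}\label{stretch}
Fix $\sigma>0$, $R\ge2$, and a positive $\Phi\in C^1(\R^n\setminus\{0\})$ that
is homogeneous of degree $\sigma-n$. Let $g\ge0$ be $R$-Lipschitz, supported in
$R\B$, and at least $1/R$ on $R^{-1}\B$. Put
\[
G(\tau)=\int_{\R^n}g(w)\,\Phi(e^{\tau P_k}\Lambda w)\,dw .
\]
Then, uniformly in $g$ and $\Lambda$, the ratio $G'(0)/G(0)$ is bounded, and it
tends to $-(k-\sigma)_+$ as $\eps=a_k/a_{k+1}\to0$.
\end{lem}

\begin{proof}
Write $w'=P_kw$ and $w''=w-w'$. Let $\pi$ be the probability measure on $R\B$
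with density proportional to $|\Lambda w|^{\sigma-n}$. By homogeneity, $G(0)$ is
comparable to $\int_{R\B}|\Lambda w|^{\sigma-n}dw$. Differentiating $\Phi$, we
obtain
\begin{equation}\label{G1}
\Bigl|\frac{G'(0)}{G(0)}\Bigr|\le C\int\frac{|\Lambda w'|}{|\Lambda w|}\,d\pi\le C .
\end{equation}
A change of variables gives
$G(\tau)=e^{(\sigma-k)\tau}\int g(w'+e^\tau w'')\Phi(\Lambda w)\,dw$, so also
\begin{equation}\label{G2}
\Bigl|\frac{G'(0)}{G(0)}+k-\sigma\Bigr|\le C\int|w''|\,d\pi .
\end{equation}
Fix $\delta\in(0,1)$.

Case 1: $\sigma<k$. The map $w\mapsto w'+\eps w''$ sends $R\B$ into itself and
has Jacobian $\eps^{n-k}$. If $w\in R\B$ and $|w''|>\delta$, then
$|\Lambda(w'+\eps w'')|\le(1+R/\delta)\eps|\Lambda w|$. Hence
$1\ge c_\delta\,\eps^{\sigma-k}\pi\{|w''|>\delta\}$. As $\delta$ is arbitrary,
the right side of \eqref{G2} tends to $0$.

Case 2: $\sigma\ge k$. Use the variable $y=\Lambda w$, and let
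$m=\int_{\Lambda P_k\B}|y'|^{\sigma-k}dy'$. The integral of $|y|^{\sigma-n}$
over $R\Lambda\B\cap\{|y'|\ge\delta|y|\}$ is at most $C_\delta m$. On the other
hand, $R\Lambda\B$ contains
\[
\{y:\ y'\in\Lambda P_k\B,\ |y'|\le|y''|\le|y'|/\eps\},
\]
and the integral over this set is at least $cm\log(1/\eps)$. Thus
$\pi\{|\Lambda w'|\ge\delta|\Lambda w|\}\to0$, and the integral in \eqref{G1}
tends to $0$.
\end{proof}

For $p=-r<0$ define
\[
c_k=\frac{(k+r-n)_+}{r}-\frac{k+\min\{k,s\}}{n+s}.
\]
The second fraction is the subspace concentration bound of \cite{LXYZ} for the
chord log-Minkowski problem. By \eqref{pk}, $c_k$ has the sign of $p_k-p$.

\begin{lem}\label{asym}
Let $p<0$. Uniformly over admissible bodies,
\begin{equation}\label{Dk}
D_k(\Omega):=\frac d{d\tau}\Big|_{\tau=0}J(e^{\tau P_k}\Omega)
\longrightarrow c_k\qquad\text{as }\ell_k\to\infty .
\end{equation}
Moreover, for each $\eps>0$ there is $C_\eps$ such that
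\begin{equation}\label{expansion}
\Bigl|J(\Omega)+\sum_kc_k\ell_k\Bigr|\le\eps\ell+C_\eps .
\end{equation}
\end{lem}

\begin{proof}
We use only that $R^{-1}\B\subset K\subset R\B$. By \eqref{Iq},
\[
I_q(\Omega)=\frac q{\omega_n}(\det\Lambda)^2
\int_{\R^n}|K\cap(K+w)|\,\Gamma(\Lambda w)\,dw .
\]
After enlarging $R$, both $|K\cap(K+w)|$ and $(1-h_K(w))_+$ satisfy the
hypotheses on $g$ in Lemma \ref{stretch}. Taking $\sigma=s$, we see that the
derivative of $\log I_q$ tends to $2k-(k-s)_+=k+\min\{k,s\}$.

In \eqref{change}, $\Lambda^{-1}$ is replaced by
$e^{-\tau}e^{\tau(I-P_k)}\Lambda^{-1}$, and $I-P_k$ corresponds to the $n-k$
smallest eigenvalues of $\Lambda^{-1}$. Taking $\sigma=r$, we see that the
derivative of $\log\int fh^{-r}dx$ tends to
\[
-k-(r-n)-(n-k-r)_+=-(k+r-n)_+ .
\]
This proves \eqref{Dk}, and it shows that $D_k$ is bounded.

As $\tau$ runs from $0$ to $\ell_k$, the map $e^{\tau P_k}$ reduces the $k$-th
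gap to zero, leaving $K$ and the other gaps unchanged. Meanwhile $J$ changes by
$c_k\ell_k$, with an error of at most $\eps\ell_k+C_\eps$. After doing this for
every $k$ we reach a dilate of $K$. Since $|J(K)|\le C$, we obtain
\eqref{expansion}.
\end{proof}

\begin{lem}\label{C0}
Let $\Omega_t$, $0\le t<T$, be an admissible solution. Assume one of the
following:
\begin{itemize}
\item[(a)] $T<\infty$;
\item[(b)] $p>p_*$;
\item[(c)] $p<0$, $p\notin\Sigma$, and $\inf_tJ(\Omega_t)>-\infty$.
\end{itemize}
Then there is $C_0$ such that
\begin{equation}\label{C01}
1/C_0\le h\le C_0,\qquad|\nabla h|\le|X|\le C_0\qquad\text{on }\sn\times[0,T).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Iq}, $ca_1^{n+s}\le I_q\le Ca_1a_n^{n+s-1}$. Since $I_q$ is constant,
a bound for $\diam\Omega_t$ is equivalent to a bound for $\ell(\Omega_t)$. By
Lemma \ref{position}, either one implies \eqref{C01}.

In case (a), the diameter is bounded by Lemma \ref{mono}.

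In case (b), suppose first that $p<0$. All $c_k$ are negative, so
\eqref{expansion} gives $J\ge c\ell-C$. If $p\ge0$, we are in setting (E). By
Jensen's inequality $J$ is at least the functional with exponent $-1>p_*$, so
again $J\ge c\ell-C$. As $J$ decreases, $\ell$ is bounded.

In case (c), note that $D_k=\int\M\phi\,dx$ with $\phi=X\cdot P_kx$, and
\[
|\phi|=|\Lambda^{-1}X\cdot P_k\Lambda x|\le R|\Lambda x|\le R^2h .
\]
Since $\eta^{-1}hV\det b\,dx$ is a probability measure, \eqref{grad}, \eqref{dJ}
and the Cauchy--Schwarz inequality give $D_k^2\le-R^4\,dJ/dt$. No $c_k$
vanishes. So by \eqref{Dk} there are $\ell_*,c>0$ such that $dJ/dt\le-c$
whenever $\ell(\Omega_t)\ge\ell_*$. The set of these times therefore has finite
measure $T_0$. At all other times the diameter is uniformly bounded. Every
interval $[t-T_0-1,t]\subset[0,T)$ contains one of those other times, and Lemma
\ref{mono} then bounds $\diam\Omega_t$.
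\end{proof}

\section{$C^2$ estimate}\label{Sec5}

\begin{theo}\label{C2}
Let $q>1$, and let an admissible solution satisfy \eqref{C01}. Then
$C^{-1}I\le b\le CI$ on $\sn\times[0,T)$, where $C$ depends only on
$n,p,q,f,C_0$ and $\Omega_0$.
\end{theo}

Under \eqref{C01}, $V$ and $\lambda$ lie between positive constants, $J$ is
bounded, and
\begin{equation}\label{xi}
|\xi|\le C\|h-\lambda F\|_{L^2}.
\end{equation}
We first bound the Gauss curvature from both sides.

\begin{lem}\label{gauss}
Under the hypotheses of Theorem \ref{C2}, $F$ and $\det b$ lie between positive
constants, and $|\xi|+|h_t|\le C$.
\end{lem}

\begin{proof}
By \eqref{L1},
\begin{equation}\label{Ft}
\partial_t\log F=p\,\frac{h_t}h-(n+s-1)+\lambda LF .
\end{equation}
Following Tso \cite{Tso}, let $Q=F/(h-\eps_0)$ with $\eps_0=1/(2C_0)$. At a
spatial maximum of $Q$, \eqref{L1} and \eqref{L2} give
\[
LF\le Q\,L(h-\eps_0)\le Q\Bigl(n+s-1-\eps_0\sum b^{ii}\Bigr).
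\]
There we also have $\sum b^{ii}\ge cQ^{1/(n-1)}$ and, by \eqref{xi},
$|h_t|\le C(1+Q)$. Hence $\partial_t\log Q\le C(1+Q)-cQ^{n/(n-1)}$, and $Q$ is
bounded. It follows that $F+|\xi|+|h_t|\le C$ and $\det b\ge c$. By \eqref{xi}
and \eqref{dJ},
\begin{equation}\label{xi2}
\int_0^T|\xi|^2dt\le C .
\end{equation}

Now let $Q=Fh^\gamma$, with $\gamma=|p|+n+s+1$. If $x_0$ is a spatial minimum
of $Q$, then by convexity
\[
F\ge Q(x_0)h^{-\gamma}\ge F(x_0)\Bigl(1+\gamma-\frac{\gamma h}{h(x_0)}\Bigr),
\]
with equality at $x_0$. So $LF\ge-CQ$ at $x_0$, and \eqref{Ft} yields
\[
\partial_t\log Q\ge2-C|\xi|-CQ\ge1-C|\xi|^2-CQ .
\]
Thus $\frac d{dt}\log\min Q\ge-C|\xi|^2$ at almost every time at which
$\min Q\le1/C$. By \eqref{xi2}, $Q$ has a positive lower bound.
\end{proof}

For the principal radii we use
\[
W=\log b_{\max}+\frac B2|X|^2-Ah,
\]
where $b_{\max}$ is the largest eigenvalue of $b$. Test functions of this
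Pogorelov type are standard \cite{LSW,HHLW,CLL}. The next lemma uses the fact
that the maximum is global, which bounds the curvature from below at nearby
points.

\begin{lem}\label{key}
Let $q>1$, and let $h$ and $\det b$ of a smooth convex body take values in
$[1/C_0,C_0]$. There are $A_0\ge1$ and $C$, depending only on $n,q,C_0$, with
the following property. Suppose that $A\ge A_0$, $0\le B\le A$, and $W$ attains
its maximum over $\sn$ at $x_0$, where $b$ is diagonal and $b_{11}=b_{\max}$.
Then at $x_0$
\begin{equation}\label{keyest}
\frac{V_{11}}{b_{11}}+B\sum_ih_iV_i\le C(b_{11}+A).
\end{equation}
\end{lem}

\begin{proof}
Let $z=X(x_0)$. By (A), in a ball of uniform radius about $z$ the boundary is a
graph
\[
Y(w)=z+w-u(w)x_0,\qquad w\in x_0^\perp\cong\R^{n-1},
\]
where $u\ge0$ is smooth and convex, $u(0)=0$, and $|Du(w)|\le C|w|^\beta$. Its
normal is $\nu=(x_0+Du)/\sqrt{1+|Du|^2}$. Put $\kappa_1=u_{11}(0)=1/b_{11}$.
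The lower bound for $\det b$ gives $\kappa_1\le C$.

A number $0<\delta\le1/(2C_0^2)$ will be fixed in Step 3. Choose $\rho>0$ so
small that the graph description and the bound $|Du|\le\delta$ hold for
$|w|\le4\rho$. In this proof $C$ may depend on $\delta$, while $c_1$, $c_2$ and
$C_1,C_2,C_3$ do not. We write $\nabla h$ and $h_i$ for their values at $x_0$.

\emph{Step 1: a lower bound for $u_{11}$.} We have
$u_{11}(w)\ge1/b_{\max}(\nu)$ and $W(\nu)\le W(x_0)$. Hence
\[
u_{11}(w)\ge\kappa_1\exp\Bigl(\frac B2(|Y|^2-|z|^2)-A\bigl(h(\nu)-h(x_0)\bigr)\Bigr).
\]
Since $h(x_0)+\nabla h\cdot Du\ge1/(2C_0)$,
\[
\begin{split}
h(\nu)=Y\cdot\nu&\le2|w|+\frac{h(x_0)+\nabla h\cdot Du}{\sqrt{1+|Du|^2}}\\
&\le2|w|+h(x_0)+\nabla h\cdot Du-c_1|Du|^2,
\end{split}
\]
with $c_1=1/(8C_0)$. Using $e^t\ge1+t$, we conclude that
\begin{equation}\label{g}
g:=u_{11}-\kappa_1\varphi\ge0,\qquad
\varphi:=1-C_1A|w|-A\nabla h\cdot Du+c_1A|Du|^2 .
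\end{equation}
Note that $\varphi\le1+C_2A\delta$, and that $g$ is Lipschitz with $g(0)=0$.

\emph{Step 2: derivatives of the potential.} Let
$v(\omega)=\widetilde V_{q-1}(\Omega,Y(\omega))$ for small
$\omega\in x_0^\perp$. Let $\Gamma_0=\chi\Gamma$, where $0\le\chi\le1$ is a
smooth radial cutoff, equal to $1$ on $\rho\B$ and supported in $2\rho\B$. The
smooth kernel $\Gamma-\Gamma_0$ contributes $O(1)$ to $v_i(0)$ and
$O(1+\kappa_1)=O(1)$ to $v_{11}(0)$. The contribution of $\Gamma_0$ to
$v(\omega)$ is
\[
\int_{\R^{n-1}}\int_{u(\omega+w)-u(\omega)}^\infty\Gamma_0(w,a)\,da\,dw .
\]
As $u$ is smooth, the first two $\omega$-derivatives of the inner integral are
$O(|w|^{s-n+1})$, which is integrable. So we may differentiate under the outer
integral. With $\Theta(w)=\Gamma_0(w,u(w))\ge0$, we get at $\omega=0$
\begin{align}
v_i&=-\int\Theta u_i\,dw+O(1),\label{vi}\\
v_{11}&=-\int\Theta(u_{11}-\kappa_1)\,dw
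-\int\partial_a\Gamma_0(w,u)\,u_1^2\,dw+O(1).\label{v11}
\end{align}
For $|w|\ge\rho/2$ the last integrand is bounded. For $|w|<\rho/2$ we have
$\Theta\ge c_2|w|^{s-n}$ and $|\partial_a\Gamma_0(w,u)|\le C_3|w|^{s-n-2}u$.
Insert \eqref{g} in \eqref{v11}, and use \eqref{vi} and $\int\Theta|w|\,dw\le C$.
This gives
\begin{equation}\label{v11b}
\begin{split}
v_{11}\le{}&C+\kappa_1A\Bigl(C-\sum h_iv_i\Bigr)\\
&+C_3\mathcal E-\int\Theta g\,dw-c_1A\kappa_1\int\Theta|Du|^2dw,
\end{split}
\end{equation}
where $\mathcal E=\int_{|w|<\rho/2}|w|^{s-n-2}u\,u_1^2\,dw$.

\emph{Step 3: control of $\mathcal E$.} If $s\ge2$, take $\delta=1/(2C_0^2)$.
Then $\mathcal E\le C\int_0^\rho r^{s-3+3\beta}dr\le C$.

Let $0<s<2$, and write $w=r\theta$ with $|\theta|=1$. Convexity gives
$u(w)\le r|Du(w)|$ and $u_{1\theta}^2\le u_{11}u_{\theta\theta}$, where a
subscript $\theta$ denotes the derivative in the fixed direction $\theta$. By
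the Cauchy--Schwarz inequality,
\[
u_1(w)^2\le\int_0^ru_{\theta\theta}(t\theta)\,dt\int_0^ru_{11}(t\theta)\,dt
\le|Du(w)|\int_0^r(g+\kappa_1\varphi)(t\theta)\,dt .
\]
Since $\int_t^\infty r^{s-3}dr=t^{s-2}/(2-s)$, Fubini's theorem gives
\[
\begin{split}
\mathcal E&\le\int_{\mathbb S^{n-2}}\int_0^{\rho/2}r^{s-3}|Du(r\theta)|^2
\int_0^r(g+\kappa_1\varphi)(t\theta)\,dt\,dr\,d\theta\\
&\le\frac{\delta^2}{c_2(2-s)}\int\Theta g\,dw
+\frac{\kappa_1(1+C_2A\delta)}{c_2}\int\Theta|Du|^2dw .
\end{split}
\]
Choose first $\delta$ small and then $A_0$ large. The second line of
\eqref{v11b} is then nonpositive. Thus, for every $s>0$,
\begin{equation}\label{v11c}
b_{11}v_{11}+A\sum h_iv_i\le C(b_{11}+A).
\end{equation}

\emph{Step 4: return to the sphere.} Near $x_0$ we have $V(x)=v(\omega(x))$,
where $\omega(x)$ is the projection of $X(x)-z$ onto $x_0^\perp$. By
\eqref{basic}, at $x_0$,
\[
V_i=b_{ii}v_i,\qquad V_{11}=b_{11}^2v_{11}+\sum_ib_{11i}v_i .
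\]
Extend the frame by parallel transport along geodesics from $x_0$. The smooth
function $\log b_{11}+\frac B2|X|^2-Ah$ also has a maximum at $x_0$, so
$b_{11i}/b_{11}=Ah_i-Bb_{ii}h_i$. Hence the left sides of \eqref{keyest} and
\eqref{v11c} are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C2}]
By Lemma \ref{gauss}, Lemma \ref{key} applies at every time with the same
constants. Let $A\ge A_0$ and $0\le B\le A$. Suppose that $W$ attains its
maximum over $\sn\times[0,T']$, $T'<T$, at $(x_0,t_0)$ with $t_0>0$. Choose the
frame as in Step 4 above, and replace $b_{\max}$ by $b_{11}$ in $W$. All
computations are at $(x_0,t_0)$, where $b_{11}\ge c$. Put
\[
\mathcal P=(\lambda F)^{-1}\partial_t-\sum_ib^{ii}\nabla_{ii}.
\]
The flow equation gives
\[
\partial_tb_{11}=b_{11}-\lambda(F_{11}+F)\le b_{11}-\lambda F(\log F)_{11}.
\]
By \eqref{basic},
\[
\begin{split}
-(\log F)_{11}&=\sum_ib^{ii}\nabla_{11}b_{ii}-\sum_{i,j}b^{ii}b^{jj}b_{ij1}^2
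+(\log V)_{11}-\bigl(\log(fh^p)\bigr)_{11}\\
&\le\sum_ib^{ii}\Bigl(\nabla_{ii}b_{11}-\frac{b_{11i}^2}{b_{11}}\Bigr)
+\frac{V_{11}}V+Cb_{11}.
\end{split}
\]
Therefore $\mathcal P\log b_{11}\le V_{11}/(Vb_{11})+C$.

For $\psi=\frac12|X|^2=\frac12(h^2+|\nabla h|^2)$ we have
\[
\frac{\psi_t}{\lambda F}=\sum_jh_j\Bigl(\sum_ib^{ii}b_{iij}+\frac{V_j}V\Bigr)+O(1),
\qquad\psi_{ii}=\sum_jb_{iij}h_j+b_{ii}(b_{ii}-h).
\]
So $\mathcal P\psi\le\sum h_iV_i/V-b_{11}+C$. Finally,
$\mathcal Ph\ge h\sum b^{ii}-C\ge-C$. Combining these with Lemma \ref{key},
\[
0\le\mathcal PW\le\frac1V\Bigl(\frac{V_{11}}{b_{11}}+B\sum h_iV_i\Bigr)-Bb_{11}+CA
\le(C_4-B)b_{11}+CA,
\]
where $C_4$ is independent of $A$ and $B$. Take $B=C_4+1$ and
$A=\max\{A_0,B\}$. Then $b_{11}\le C$ at $(x_0,t_0)$, so $W$ is bounded above
independently of $T'$. Hence $b\le CI$, and $\det b\ge c$ gives the lower bound.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Sec6}

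\emph{Step 1: higher estimates and long-time existence.} Assume \eqref{C01}.
Theorem \ref{C2}, the bound $|h_t|\le C$ and interpolation give
$\|h(t)-h(t')\|_{C^1}\le C|t-t'|^{1/2}$. Apply Lemma \ref{nonlocal} with
$m=\alpha=0$ on the segment joining $h(t)$ and $h(t')$. It shows that $V$, and
hence $G=\lambda fh^p/V$, is uniformly Lipschitz in $x$ and
$\frac12$-H\"older in $t$. On a time interval of bounded length starting at
$t_0$, the function $\hat h=h-x\cdot\int_{t_0}^t\xi$ solves
\[
\hat h_t=h-\frac{G}{\det(\nabla^2\hat h+\hat hI)} .
\]
We regard $h$, $G$ and the lower order terms as H\"older data. The function
$-1/\det b$ is concave and uniformly elliptic on $\{C^{-1}I\le b\le CI\}$, and
the infimum of its tangent planes extends it to all symmetric matrices with the
same properties. So (C) bounds $h(t)$ in some $C^{2,\alpha}$, uniformly for $t$
away from $0$.

Suppose $h(t)$ is bounded in $C^{m+2,\alpha}$. By Lemma \ref{nonlocal}, $G(t)$
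is bounded in $C^{m+1,\alpha}$. By interpolation, the spatial derivatives of $G$
up to order $m+1$, and of $h$ and $\hat h$ up to order $m+2$, are H\"older
continuous in $(x,t)$. Differentiate the equation $m+1$ times in $x$. The
Schauder estimates then bound $h(t)$ in $C^{m+3,\alpha'}$ for some $\alpha'>0$.
Thus \eqref{C01} implies uniform bounds in every $C^m$.

If the maximal time $T$ were finite, Lemma \ref{C0}(a) and these bounds would
give an admissible limit at $t=T$. Lemma \ref{short} would then extend the
solution. Hence $T=\infty$.

\emph{Step 2: \eqref{C01} on $[0,\infty)$ implies convergence.} We follow
Simon's method \cite{Si}. By \eqref{grad}, \eqref{dJ} and \eqref{xi},
\begin{equation}\label{angle}
-\frac{dJ}{dt}\ge c\|\M\|_{L^2}^2,\qquad\|h_t\|_{L^2}\le C\|\M\|_{L^2}.
\end{equation}
Since $J$ is bounded, there are $t_j\to\infty$ such that $h(t_j)\to h_\infty$ in
$C^\infty$ and $\M(h_\infty)=0$. The limit is admissible, and $J$ decreases to
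$J_\infty=J(h_\infty)$. If $J=J_\infty$ at a finite time, the flow is stationary
from then on. So assume $J>J_\infty$.

By Lemma \ref{nonlocal} and \eqref{Iq}, $J$ and $\M$ are analytic on
$\mathcal U^{0,\alpha}$. The operator $\M'(h_\infty):C^{2,\alpha}\to C^\alpha$
is a compact perturbation of $-\eta^{-1}V\det b\sum b^{ij}\nabla_{ij}$, so it is
Fredholm of index zero, and (D) applies. Along the flow $\M$ is bounded in every
$C^m$, so $\|\M\|_{C^\alpha}\le C_\eps\|\M\|_{L^2}^{1-\eps}$ for all
$\eps\in(0,1)$. Hence there are $\theta'<1$ and a $C^{2,\alpha}$ neighbourhood
$\mathcal O$ of $h_\infty$ such that
$(J-J_\infty)^{\theta'}\le C\|\M\|_{L^2}$ whenever $h(t)\in\mathcal O$. At such
times \eqref{angle} gives
\[
\|h_t\|_{L^2}\le-C\frac d{dt}(J-J_\infty)^{1-\theta'} .
\]
Therefore $\|h(t)-h(t_j)\|_{L^2}\le C(J(\Omega_{t_j})-J_\infty)^{1-\theta'}$ for
$t\ge t_j$, as long as the flow stays in $\mathcal O$. By interpolation, the
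$C^{2,\alpha}$ distance is also small when $j$ is large. So the flow never
leaves $\mathcal O$ after such a time $t_j$. Letting $j\to\infty$, we see that
$h(t)\to h_\infty$ in $L^2$, and hence in $C^\infty$. The identity
$\M(h_\infty)=0$ is \eqref{MA} with $\lambda_\infty f$ in place of $f$.

Together with Lemma \ref{C0}(b), this proves (i).

\emph{Step 3: the alternative in} (ii). From now on $p<p_*$ and $p\notin\Sigma$.
If $J(\Omega_t)$ is bounded below, the flow converges by Lemma \ref{C0}(c) and
Step 2. Otherwise $J(\Omega_t)\to-\infty$. Then $\ell(\Omega_t)\to\infty$ by
\eqref{expansion}, and so $\diam\Omega_t\to\infty$.

The set $S=\{k:p<p_k\}$ is nonempty. We have $c_k>0$ for $k\in S$ and $c_k<0$
for $k\notin S$. By \eqref{expansion}, $J$ is unbounded below on admissible
ellipsoids. On the other hand, all $D_k$ vanish at an admissible critical point
of $J$. By \eqref{Dk} and \eqref{expansion}, $\ell$ and $|J|$ are uniformly
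bounded on these critical points. So the flow from an ellipsoid with
sufficiently negative $J$ does not converge.

\emph{Step 4: a convergent flow.} Let $\Delta$ be the set of matrices
\[
H=\sum_{k\in S}t_k\Pi_k,\qquad t_k\ge0,\quad\sum_{k\in S}t_k=1,
\]
where the $\Pi_k$ are orthogonal projections of rank $k$ with nested ranges. We
claim that the compact semialgebraic set $\Delta$ is not contractible.

The matrix $H$ determines the $t_k$, and it determines $\Pi_k$ when $t_k>0$. So
the part of $\Delta$ where all $t_k>0$ is relatively open, and is the product of
an open simplex and a flag manifold. Let $d\ge1$ be its dimension. The rest of
$\Delta$ is empty or has dimension at most $d-2$. Indeed, when $t_k=0$ we lose
the parameter $t_k$, and also the choice of $\Pi_k$ between its neighbours,
which has positive dimension. Triangulate $\Delta$ so that this rest is a
subcomplex. Every $(d-1)$-simplex is then a face of exactly two $d$-simplices.
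The sum of all $d$-simplices is thus a nonzero class in
$H_d(\Delta;\mathbb Z_2)$, which proves the claim.

By \eqref{expansion} there is $M$ such that $J(\Omega)\ge-M$ whenever
$\ell_k=0$ for all $k\in S$. On the admissible bodies with $J<-M$ we may
therefore define
\[
\Psi(\Omega)=\frac{\sum_{k\in S}\ell_kP_k}{\sum_{k\in S}\ell_k}\in\Delta .
\]
The John ellipsoid is continuous in $\Omega$, and $P_k$ is bounded, and
continuous where $\ell_k>0$. Hence $\Psi$ is continuous.

For $H\in\Delta$ and $\tau\ge0$, let $E(\tau,H)$ be the admissible translate of
$e^{-\tau H}\B$. Its gaps are $\ell_k=\tau t_k$ for $k\in S$, and zero
otherwise. By \eqref{expansion} we can fix $\tau_0>0$ so large that
\[
J(E(\tau_0,H))<-M,\qquad\Psi(E(\tau_0,H))=H\qquad\text{for all }H\in\Delta .
\]
Let $E_t(\tau,H)$ be the flow starting from $E(\tau,H)$. Suppose that none of
these flows converges. By Step 3, $J$ decreases to $-\infty$ along each of them.
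By continuous dependence and the compactness of $[0,\tau_0]\times\Delta$, there
is a single time $t_*$ with $J(E_{t_*}(\tau,H))<-M$ on this set. Now follow the
homotopy
\[
H\mapsto\Psi(E_t(\tau_0,H)),\qquad t\text{ from }0\text{ to }t_*,
\]
by the homotopy
\[
H\mapsto\Psi(E_{t_*}(\tau,H)),\qquad\tau\text{ from }\tau_0\text{ to }0 .
\]
Since $E(0,H)$ does not depend on $H$, this joins the identity of $\Delta$ to a
constant map, contradicting the claim. The proof of Theorem \ref{main} is
complete. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, some flow converges. Its limit $h_\infty$ solves
\eqref{MA} with right side $\lambda_\infty f$. The left side of \eqref{MA} is
homogeneous of degree $n+q-1-p$. If this degree is nonzero, then
$\lambda_\infty^{-1/(n+q-1-p)}h_\infty$ solves \eqref{MA}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca90} L. A. Caffarelli, \emph{A localization property of viscosity
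solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of
Math. 131 (1990), 129--134.

\bibitem{Ca91} L. A. Caffarelli, \emph{Some regularity properties of solutions
of Monge Amp\`ere equation}, Comm. Pure Appl. Math. 44 (1991), 965--969.

\bibitem{CLL} S. Chen, Q.-R. Li and Y. Li, \emph{The $L_p$ chord Minkowski
problem for super-critical exponent}, arXiv:2510.01084.

\bibitem{CT} M. Cheng and L. Tang, \emph{A curvature flow approach to the $L_p$
chord Minkowski problem}, Nonlinear Anal. 258 (2025).

\bibitem{CW} K.-S. Chou and X.-J. Wang, \emph{The $L_p$-Minkowski problem and
the Minkowski problem in centroaffine geometry}, Adv. Math. 205 (2006), 33--83.

\bibitem{FM} P. M. N. Feehan and M. Maridakis, \emph{\L ojasiewicz--Simon
gradient inequalities for analytic and Morse--Bott functions on Banach spaces},
J. Reine Angew. Math. 765 (2020); arXiv:1510.03817.

\bibitem{GLW} Q. Guang, Q.-R. Li and X.-J. Wang, \emph{The $L_p$-Minkowski
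problem with super-critical exponents}, J. Eur. Math. Soc. 28 (2026), 735--775.

\bibitem{GXZ} L. Guo, D. Xi and Y. Zhao, \emph{The $L_p$ chord Minkowski problem
in a critical interval}, Math. Ann. 389 (2024); arXiv:2301.07603.

\bibitem{HHL} J. Hu, Y. Huang and J. Lu, \emph{Smooth solutions to the chord
log-Minkowski problem}, arXiv:2304.14220.

\bibitem{HHLW} J. Hu, Y. Huang, J. Lu and S. Wang, \emph{The chord Gauss
curvature flow and its $L_p$ chord Minkowski problem}, Acta Math. Sci. 45
(2025); arXiv:2305.00453.

\bibitem{HLYZ} Y. Huang, E. Lutwak, D. Yang and G. Zhang, \emph{Geometric
measures in the dual Brunn--Minkowski theory and their associated Minkowski
problems}, Acta Math. 216 (2016), 325--388.

\bibitem{LSW} Q.-R. Li, W. Sheng and X.-J. Wang, \emph{Flow by Gauss curvature
to the Aleksandrov and dual Minkowski problems}, J. Eur. Math. Soc. 22 (2020),
893--923.

\bibitem{Li} Y. Li, \emph{The $L_p$ chord Minkowski problem for negative $p$},
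arXiv:2304.11299.

\bibitem{Lun} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in
Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{Lut} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory I. Mixed
volumes and the Minkowski problem}, J. Differential Geom. 38 (1993), 131--150.

\bibitem{LXYZ} E. Lutwak, D. Xi, D. Yang and G. Zhang, \emph{Chord measures in
integral geometry and their Minkowski problems}, Comm. Pure Appl. Math. 77
(2024); arXiv:2502.08082.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory},
2nd ed., Cambridge University Press, 2014.

\bibitem{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution
equations, with applications to geometric problems}, Ann. of Math. 118 (1983),
525--571.

\bibitem{TW} G. Tian and X.-J. Wang, \emph{A priori estimates for fully
nonlinear parabolic equations}, Int. Math. Res. Not. (2013), 3857--3877.

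\bibitem{Tso} K. Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker
curvature}, Comm. Pure Appl. Math. 38 (1985), 867--882.

\bibitem{Wa} L. Wang, \emph{On the regularity theory of fully nonlinear
parabolic equations II}, Comm. Pure Appl. Math. 45 (1992), 141--178.

\bibitem{XYZZ} D. Xi, D. Yang, G. Zhang and Y. Zhao, \emph{The $L_p$ chord
Minkowski problem}, Adv. Nonlinear Stud. 23 (2023).

\bibitem{ZZ} X. Zhao and P. Zhao, \emph{Flow by Gauss curvature to the Orlicz
chord Minkowski problem}, arXiv:2308.05332.

\end{thebibliography}
\end{document}
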